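\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand\ad{\operatorname{ad}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\End{\operatorname{End}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\SO{\operatorname{SO}}
\newcommand\tr{\operatorname{tr}}
\newcommand\so{\mathfrak{so}}
\newcommand\gl{\mathfrak{gl}}
\renewcommand\gg{\mathfrak{g}}
\newcommand\gb{\mathfrak{b}}
\newcommand\gf{\mathfrak{f}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gk{\mathfrak{k}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gn{\mathfrak{n}}
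\newcommand\gp{\mathfrak{p}}
\newcommand\gs{\mathfrak{s}}
\newcommand\gu{\mathfrak{u}}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbk{\mathbb{K}}
\newcommand\bbr{\mathbb{R}}
\newcommand\ca{\mathscr{A}}
\newcommand\ce{\mathscr{E}}

\begin{document}

\title[Geodesics and canonical connections]{On the uniqueness of the
canonical connection of a reductive homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Olmos and Reggiani proved that an irreducible naturally reductive
Riemannian space has only one canonical connection, apart from spheres,
Lie groups and their duals. We remove both the metric and the
parametrization of the geodesics from this theorem. The canonical
connection of any simply connected, irreducible, reductive homogeneous
space is determined by its unparametrized geodesics, except precisely for
round spheres, simple Lie groups, their duals, and an explicit list of
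real and complex quadrics. This follows from a decomposition theorem which
also covers all reductive spaces of semisimple groups. For homogeneous
Riemannian spaces we give a necessary and sufficient condition for
uniqueness, assuming neither irreducibility nor natural reductivity.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In 1954, Nomizu \cite{nomizu} attached two invariant connections to a
homogeneous space $M=G/G_p$ with a reductive decomposition
$\gg=\gg_p\oplus\gm$. One is the \emph{canonical connection} $\nabla$,
which has parallel torsion and curvature. The other is its torsion-free
part $D$, the \emph{natural connection}. The geodesics of both are the
curves $\Exp(tX)\cdot p$, $X\in\gm$, and their translates. From $\nabla$
one recovers the Lie algebra $[\gm,\gm]+\gm$ with its reductive
decomposition. One may ask whether the geodesics alone carry the same
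information.

The space is naturally reductive when $D$ is the Levi-Civita connection of
an invariant Riemannian metric. This case was treated by Olmos and
Reggiani, first for compact spaces \cite{OR1} and then in general
\cite[Theorem 2.1]{OR2}. They showed that all the naturally reductive
presentations of a simply connected irreducible space have the same
canonical connection, unless the space is a sphere, a compact Lie group or
the dual of one. Without a metric, the question was studied by Kikkawa for
$\bbr^n$ \cite{kikkawa} and by Sanami and Kikkawa for simple Lie groups of
odd dimension \cite{SK}, in the language of loops and under an additional
compatibility condition. As for the parametrization, Kerbrat
\cite{kerbrat} found the affine symmetric spaces which admit a non-affine
projective transformation.

In this article we deal with arbitrary reductive spaces. No invariant
metric is assumed, the isotropy group need not be compact or reductive,
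and geodesics are regarded as unparametrized curves. Our main result,
Theorem~\ref{main}, says that if $D$ has irreducible holonomy, then the
geodesics determine $\nabla$, apart from an exact list of symmetric
spaces. It is a special case of Theorem~\ref{product}, which only requires
that no tower of invariant affine fibrations of $M$ ends in a flat fibre.
This holds, for instance, whenever $G$ is semisimple. Some hypothesis of
this kind is needed (Remark~\ref{sharp}).

As in \cite{OR1,OR2}, we start from the fact that the difference of two
canonical connections takes values in an isotropy algebra, and we
eventually apply the skew-torsion holonomy theorem. The new difficulty is
that this algebra need not act completely reducibly. It is overcome in
Section~\ref{sec:perfect}. In Section~\ref{sec:param} we show, with no
irreducibility assumption, that the unparametrized geodesics determine $D$
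except on spheres and cylinders.

Finally, in Section~\ref{sec:riem}, we determine all the homogeneous
Riemannian spaces which carry two metric canonical connections with the
same geodesics.

\subsection{Canonical connections}

Throughout, $M$ is connected and simply connected, $G$ is connected,
$p\in M$ and $V=T_pM$. We use the following facts from
\cite[Chapters VI and X]{KN}. The canonical connections on $M$ are exactly
the complete linear connections with parallel torsion $T$ and parallel
curvature $R^c$. They are analytic, and $(M,\nabla)$ is determined by $T$
and $R^c$ at $p$. For $x\in V$ there is an affine field $X_x$, the
\emph{transvection}, whose Lie derivative at $p$ is $\nabla_x$. So tensors
invariant under the transvections are $\nabla$-parallel.

We put $\tau=T/2$ and $\tau_xy=\tau(x,y)$, so that $D=\nabla-\tau$. The
curvature of $D$ is
\begin{equation}\label{eq:R}
R(x,y)=R^c(x,y)+[\tau_x,\tau_y]-2\tau_{\tau(x,y)},
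\end{equation}
and $\Ric(x,z)=\tr(y\mapsto R(y,x)z)$. An affine field $A$ vanishing at
$p$ is identified with the endomorphism $y\mapsto[A,X_y](p)$. Then
\begin{equation}\label{eq:bracket}
[X_x,X_y]=2X_{\tau(x,y)}-R^c(x,y).
\end{equation}
The isotropy algebra of $\Aff(M,D)$ consists of all the endomorphisms of
$V$ which annihilate $D^jR$ for every $j\ge0$.

\subsection{The exceptional spaces}

Let $q$ be a quadratic form on $\bbk^{d+1}$, where $\bbk=\bbr$ or $\bbc$
and $d\ge2$. Projection along the position vector induces a connection on
$\{q=1\}$. Its geodesics are the central plane sections, and its curvature
\begin{equation}\label{eq:const}
R(x,y)z=q(y,z)x-q(x,z)y
\end{equation}
is parallel. The universal cover of a component of $\{q=1\}$ is called a
\emph{quadric} if $q$ is non-degenerate. It is called a \emph{cylinder} if
$\bbk=\bbr$ and $q=x_0^2+\dots+x_k^2$ with $1\le k\le d$. The case $k=d$
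is the round sphere.

A simply connected symmetric space is of \emph{group type} if it is a
simple real Lie group $K$ (complex groups are allowed) or the dual
symmetric space. Its curvature is a non-zero multiple of $\ad_{[x,y]}$.
Quadrics with $d=3$ are of group type. We call a symmetric space
\emph{exceptional} if it is
\begin{enumerate}
\item a space of group type;
\item a complex quadric with $d\ge4$ and either $d$ odd or $d=6$; or
\item a real quadric with $d\ge4$ such that the signature $(a,b)$ of $q$
has $a$ and $b$ even, or $a=b$, or $\{a,b\}=\{0,7\}$, or
$\{a,b\}=\{3,4\}$.
\end{enumerate}

\subsection{Two classification theorems}

Besides standard Lie theory, we need the following results.

\begin{teo}[Skew-torsion holonomy theorem \cite{nagy,OR1}]\label{stht}
Let $\gk\subset\so(W)$ act irreducibly on a Euclidean space $W$. Suppose
that there is a $3$-form $\Theta\ne0$ with $\Theta_x\in\gk$ for all
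$x\in W$. Then $\gk=\so(W)$, or $\gk$ is simple and $W$ is its adjoint
module.
\end{teo}

The same holds for an irreducible subalgebra of $\so(n,\bbc)$. Indeed,
such an algebra is semisimple, and its compact form is conjugate to a
subalgebra of $\so(n)$.

\begin{teo}[Lie {\cite[Chapter 29]{lie}}]\label{lie}
Let a finite-dimensional Lie algebra of holomorphic vector fields be
transitive near a point of $\bbc^m$, $m\ge2$, with linear isotropy algebra
$\gl(m,\bbc)$. Then, in suitable local coordinates, it is the algebra of
all affine fields or of all projective fields.
\end{teo}

\section{The uniqueness of the canonical connection}

The main result of the article is the following.

\begin{teo}\label{main}
Let $M$ be a simply connected reductive homogeneous space of dimension at
least $2$, with canonical connection $\nabla$. Assume that the natural
connection $D$ has irreducible holonomy. Then $\nabla$ is the only
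canonical connection on $M$ with its unparametrized geodesics if and only
if $(M,D)$ is neither a round sphere nor an exceptional space.
\end{teo}

The competing connection may come from any transitive group. If $M$ is
naturally reductive, then $D$ is the Levi-Civita connection, and we
recover \cite[Theorem~2.1]{OR2}.

We now introduce the notation needed for the general statement and for the
proof. Let $\ca$ be a connected Lie subgroup of $\Aff(M,D)$ containing the
transvections of $\nabla$, and let $\gh\subset\gl(V)$ be its isotropy
algebra. We take $\ca=\Aff(M,D)^o$ until Section~\ref{sec:riem}, but
Lemmas~\ref{basic} and \ref{ideals}--\ref{split} hold for any $\ca$. Let
$$P=\{\Theta\in\Lambda^2V^*\otimes V:\ \Theta_x\in\gh
\text{ for all }x\in V\}.$$
This is an $\gh$-module. For $A\in\gh$ we put
$$\delta(A)(x,y)=A\tau(x,y)-\tau(Ax,y)-\tau(x,Ay).$$

\begin{lema}\label{basic}
We have $\gh\cdot R=0$, $R^c(x,y)\in\gh$ and $\delta(\gh)\subset P$. If
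$\nabla'$ is a canonical connection with natural connection $D$ whose
transvections lie in $\ca$, then $(\nabla'-\nabla)_p\in P$.
\end{lema}

\begin{proof}
The first claim is clear and the second follows from \eqref{eq:bracket}.
The tensor $\nabla'-\nabla$ is skew, and $(\nabla'-\nabla)_x$ is the
element $X'_x-X_x$ of $\gh$. This gives the last claim. Apply it to
$\nabla'=h_*\nabla$, $h\in\ca_p$, and differentiate to obtain
$\delta(\gh)\subset P$.
\end{proof}

\emph{Invariant} will mean $\gh$-invariant. We write $P(U,U')$ for the
span of the vectors $\Theta(u,u')$, with $\Theta\in P$, $u\in U$,
$u'\in U'$. If $U$ is invariant, then $P(U,V)\subset U$. An invariant
subspace $U$ is \emph{perfect} if $P(U,U)=U$, and \emph{solvable} if
iterating $U\mapsto P(U,U)$ leads to $0$. As for Lie algebras, a sum of
solvable subspaces is solvable.

A \emph{subsystem} is an invariant subspace $U$ closed under $\tau$, and
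hence under $R$. It is \emph{flat} if $R(U,U)U=0$. An \emph{ideal} of $U$
is an invariant subspace $N\subset U$ such that
$$\tau(N,U)\subset N,\qquad R(N,U)U\subset N.$$
By \eqref{eq:R}, the first condition implies $R(U,U)N\subset N$. A
subsystem defines an $\ca$-invariant foliation with totally geodesic
leaves. An ideal defines a foliation of these leaves which is $D$-parallel
and along which $D$ is locally projectable.

A \emph{flat flag} of $M$ is a chain
$$V=U_0\supset U_1\supset\dots\supset U_r\ne0,\qquad r\ge0,$$
in which each term is an ideal of the preceding one and $U_r$ is flat.
Here $\ca=\Aff(M,D)^o$. By Lemma~\ref{basic}, this notion depends only on
$D$.

\begin{teo}\label{product}
Let $M=G/G_p$ be a simply connected reductive homogeneous space without
flat flags. This is the case if $G$ is semisimple, and also if
$\dim M\ge2$ and $D$ has irreducible holonomy. Assume that $(M,D)$ is not
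a round sphere. Then
$$(M,D)=(M_0,D_0)\times(M_1,D_1)\times\dots\times(M_k,D_k),\qquad k\ge0,$$
where $M_1,\dots,M_k$ are exceptional and $M_0$ may be a point. The
canonical connections with the unparametrized geodesics of $D$ are the
products $\nabla_0\times\dots\times\nabla_k$, where $\nabla_i$ is a
canonical connection with natural connection $D_i$. There is exactly one
choice for $\nabla_0$, and more than one for each of the other factors.
\end{teo}

We will also work with subspaces of $V^\bbc$, keeping the same symbols for
the complexifications of $\gh$, $P$ and the tensors. The corresponding
leaves lie in a complexified neighbourhood of $p$, to which the
connections and the affine fields extend holomorphically. For a subsystem
$U$, the fields of $\ca$ whose value at $p$ lies in $U$ restrict to the
leaf through $p$. They form there a finite-dimensional transitive Lie
algebra $\gb_U$ of affine fields, with isotropy algebra $\gh|_U$. Finally,
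let $\gn_U$ be the span of the maps $\Theta_u$, with $\Theta\in P$ and
$u\in U$. It is an ideal of $\gh$.

\begin{lema}\label{ideals}
\begin{enumerate}
\item If $U$ is a subsystem, then $P(U,U)$ is an ideal of $U$.
\item A perfect subspace is an ideal of the whole space, and carries no
non-zero invariant $2$-form.
\item If a subsystem $U$ has a solvable ideal $N$ with
$0\ne N\subset P(U,U)$, then some chain of successive ideals starting at
$U$ ends in a non-zero flat subsystem.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\omega$ be a vector-valued skew bilinear map on an invariant subspace
$U$, and let $\Theta\in P$. Then
\begin{equation}\label{eq:trick}
\omega(\Theta_ax,y)+\omega(x,\Theta_ay)=0\ \text{ for all }a,x,y\in U
\quad\Longrightarrow\quad\omega(\Theta(U,U),U)=0,
\end{equation}
because $\omega(\Theta(a,x),y)$ is skew in $a,x$ and symmetric in $x,y$.

(1) Work modulo $P(U,U)$. Since $\delta(\Theta_a)\in P$ and
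$\Theta_a\cdot R=0$, we can apply \eqref{eq:trick} to $\tau$ and to
$R(\cdot,\cdot)z$, $z\in U$.

(2) Let $U$ be perfect. The claim on $2$-forms is \eqref{eq:trick}. An
element $A\in\gn_U$ has image in $U$, so $\delta(A)\in P$ gives
$$\tau(Au,y)+\tau(u,Ay)\in U\qquad(u\in U,\ y\text{ arbitrary}).$$
By \eqref{eq:trick} we get $\tau(U,U)\subset U$. The same relation then
gives $\tau(Au,y)\in U$, and the vectors $Au$ span $U$. So all the maps
$\tau_y$ and $R(y,z)$ preserve $U$. The Bianchi identity gives
$R(U,U)z\subset U$. Now $(A\cdot R)(u,y)z=0$ yields $R(Au,y)z\in U$.

(3) By (1) we may replace $(U,N)$ with $(N,P(N,N))$ as long as
$P(N,N)\ne0$. So assume $P(N,N)=0$, and put $N'=P(U,N)\subset N$. If
$N'=0$, then \eqref{eq:trick} applies to $R(\cdot,\cdot)n$, $n\in N$, and
shows that $N$ is flat. Suppose $N'\ne0$. Each $A\in\gn_N$ vanishes on
$N$, and the vectors $Ax$, $x\in U$, span $N'$. For $n,n'\in N$ we have
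$$\tau(Ax,n)=-\delta(A)(x,n)\in N',\qquad
R(Ax,n)n'=-(A\cdot R)(x,n)n'=0.$$
So $N'$ is a flat ideal of $N$.
\end{proof}

\begin{lema}\label{nirr}
Let $U\subset V^\bbc$ be perfect and let $E$ be an irreducible quotient of
$U$. Then $\dim E\ge2$ and $\gn_U$ acts irreducibly on $E$.
\end{lema}

\begin{proof}
The elements of $P$ induce skew products on $E$ whose values span $E$. So
$\dim E\ge2$. Being an ideal of $\gh$, the algebra $\gn_U$ acts on $E$ as
a sum of equivalent irreducible modules. Suppose that $E=E_1\oplus E_2$ is
a non-trivial $\gn_U$-invariant splitting. Then
$\Theta(E_1,E_2)\subset E_1\cap E_2=0$. So, for $x\in E_1$, the map
$\Theta_x$ vanishes on $E_2$, and hence on $E$. The same holds for
$x\in E_2$, a contradiction.
\end{proof}

\begin{lema}\label{irred}
Let $U\subset V^\bbc$ be perfect and irreducible, and let $\gk=\gh|_U$.
Assume that $U$ is not flat, or that $\gk$ preserves a non-degenerate
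symmetric form. Then $\gk$ preserves such a form, and either $\gk=\so(U)$
or $\gk$ is simple with adjoint module $U$. Moreover $\gn_U|_U=\gk$, and
$\tau_u|_U\in\gk$ for $u\in U$. The leaf of $U$ is locally symmetric, and
its curvature is a multiple of \eqref{eq:const} or of $\ad_{[x,y]}$,
respectively.
\end{lema}

\begin{proof}
Under either assumption $\gk$ contains no non-zero scalars, so it is
semisimple. Suppose that $U$ is not flat. If $\gb_U$ is not semisimple,
its radical meets $\gk$ trivially, so it is isomorphic to $U$ as a module
and is abelian. Then the leaf has coordinates in which the radical acts by
translations and $\gk$ acts linearly. The Christoffel symbols of $D$ form
a constant invariant tensor $\Gamma$. Let $\Lambda(u)\in\gk$ be the linear
part of $X_u$. The orbit of $X_u$ through $p$ is a geodesic, so
$\Gamma(u,u)=-\Lambda(u)u$. By complete reducibility we may replace
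$\Lambda$ in this formula with an equivariant map $U\to\gk$. Such a map is
zero or injective, and $\Lambda(\Lambda(u)u)=[\Lambda(u),\Lambda(u)]=0$.
Hence $\Gamma=0$, a contradiction. So $\gb_U$ is semisimple. Its Killing
form is non-degenerate on $\gk$, and therefore on $\gk^\perp\simeq U$.

Theorem~\ref{stht} now gives the two possibilities for $\gk$. In both, the
only irreducible ideal of $\gk$ is $\gk$. So $\gn_U|_U=\gk$ by
Lemma~\ref{nirr}. Let $P'$ be the space of skew products $\theta$ on $U$
with $\theta_u\in\gk$ for all $u$. The class of $\tau|_U$ modulo $P'$ is
invariant, so $\tau|_U$ is the sum of an element of $P'$ and an invariant
skew product. On an adjoint module the latter is a multiple of the
bracket, and for $\so(U)$ with $\dim U\ne3$ it is zero. Thus
$\tau|_U\in P'$. It follows that $D_uR=-\tau_u\cdot R$ vanishes on $U$
and, by \eqref{eq:R}, that $R|_U$ is an invariant curvature tensor with
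values in $\gk$. Such a tensor is unique up to a scalar.
\end{proof}

\begin{lema}\label{split}
Let $U$ be as in Lemma~\ref{irred}, and let $U'$ be an invariant
complement of $U$. Let $\tau^U$ be the $\ca$-invariant tensor given by
$\tau|_U$, extended by zero. Then $\nabla^0=\nabla-\tau^U$ has parallel
torsion $2\tau^0$ and parallel curvature $R^0$. There is a linear form
$\beta$ on $U'$ such that
$$\tau^0(U,U)=0,\qquad\tau^0(x,u)=\beta(x)u,\qquad
\tau^0(U',U')\subset\ker\beta\subset U'$$
for $x\in U'$ and $u\in U$, and $R^0=R|_U\oplus R^0|_{U'}$. If $U$ is not
flat, then $\beta=0$, and so $\tau$, $R$ and $R^c$ are direct sums of
tensors on $U$ and $U'$.
\end{lema}

\begin{proof}
Let $x,y\in U'$ and $u,u'\in U$. Since $P(U,U')\subset U\cap U'=0$, we
have $\gn_U=\gk\oplus0$. For $A\in\gn_U$, the vector
$\delta(A)(x,y)=A\tau(x,y)$ lies in $U\cap U'$. Hence $\tau(x,y)\in U'$.
Also $\tau_x$ preserves the ideal $U$, and
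$[A,\tau_x]u=\delta(A)(x,u)=0$. By Schur's lemma, $\tau_xu=\beta(x)u$.

Thus $\gk\oplus0$ annihilates $\tau^0$, $R$, the two projections and the
invariant symmetric form on $U$. These tensors are $\nabla$-parallel and
$\tau^U$ takes values in $\gk\oplus0$, so they are $\nabla^0$-parallel.
Formula \eqref{eq:R} holds for $\nabla^0$, and shows that $R^0$ is
parallel and that $R^0(u,\cdot)$ has image in $U$. The values of $R^0$
preserve $U$ and $U'$, and are skew on $U$. In particular
$R^0(u,\cdot)U'=0$.

We use the Bianchi identities
$$\sum_{\rm cyc}R^0(a,b)c=4\sum_{\rm cyc}\tau^0(\tau^0(a,b),c),\qquad
\sum_{\rm cyc}R^0(\tau^0(a,b),c)=0.$$
By the first, $R^0(x,u)u'$ is symmetric in $u,u'$. As $R^0(x,u)$ is skew
on $U$, it vanishes. The first identity also gives
$R^0(x,y)u=4\beta(\tau(x,y))u$, and by skewness both sides vanish. The
second, applied to $x,u,u'$, gives $2\beta(x)R^0(u,u')=0$.
\end{proof}

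The next proposition replaces complete reducibility. It is proved in
Section~\ref{sec:perfect}.

\begin{prop}\label{key}
Let $U\subset V^\bbc$ be minimal among the non-zero perfect subspaces, and
assume that its only ideals are $0$ and $U$. Then either $U$ is
irreducible, or $U$ has a non-degenerate symmetric form for which
$\gh|_U=\gn_U|_U$ is a proper parabolic subalgebra of $\so(U)$, with
$\dim U\ge5$.
\end{prop}

Recall that a vector of a finite-dimensional module of a semisimple
algebra is invariant as soon as a parabolic subalgebra annihilates it.

\begin{proof}[Proof of Theorems \ref{product} and \ref{main}]
We first check the two cases mentioned in Theorem~\ref{product}. If $D$ is
irreducible, every term of a flat flag equals $V$. Then $D$ is flat, which
is impossible when $\dim M\ge2$. Suppose that $G$ is semisimple and that
$U_0\supset\dots\supset U_r$ is a flat flag. The fields of $\gg$ which are
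everywhere tangent to the foliation of $U_1$ form an ideal of $\gg$. It
contains $X_u$ for $u\in U_1$, as one sees from the Jacobi equation along
the geodesics through $p$ and analyticity. So the leaf of $U_1$ is again a
reductive space of a semisimple group. Repeating this, we find a
semisimple group acting transitively and affinely on a complete flat leaf.
This is absurd, since a semisimple group of affine maps of $\bbr^d$ has a
fixed point.

Now let $M$ have no flat flags. On a cylinder other than the sphere,
$\ker q$ is a non-zero flat ideal. So, by Theorem~\ref{param} below, it is
enough to consider canonical connections with natural connection $D$. If
$P=0$ there is only one, by Lemma~\ref{basic} and homogeneity. Assume
$P\ne0$. By Lemma~\ref{ideals}, $P(V,V)$ is not solvable. Hence there is a
minimal non-zero perfect subspace $U\subset V^\bbc$. All its proper
invariant subspaces are solvable.

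The space $U+\bar U$ is a perfect ideal, defined over $\bbr$. The sum of
its solvable ideals is also defined over $\bbr$, so it is zero by
Lemma~\ref{ideals}(3). In particular, $U=\bar U$ or $U\cap\bar U=0$. In
the second case $\tau$ and $R$ vanish whenever they have arguments in both
$U$ and $\bar U$. In both cases the ideals of $U$ are ideals of
$U+\bar U$. So $U$ has no non-zero proper ideals. It is not flat, since
$U+\bar U$ is not.

Suppose that the second alternative of Proposition~\ref{key} holds, with
parabolic subalgebra $\gp$. Then $R|_U$ is $\so(U)$-invariant, so it is a
non-zero multiple of \eqref{eq:const}. As $U$ is an ideal, $\Ric$
restricts on $U$ to the Ricci tensor of the leaf, which is non-degenerate.
So
\begin{equation}\label{eq:compl}
U'=\{x\in V^\bbc:\Ric(x,U)=0\}
\end{equation}
is an invariant complement of $U$. Since $P(U,U')=0$, we get
$\gp\oplus0=\gn_U\subset\gh$. Then $\so(U)\oplus0$ annihilates every
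$D^jR$, and so it lies in $\gh$. This contradicts $\gh|_U=\gp$.

Therefore $U$ is irreducible. By Lemma~\ref{irred}, $\Ric$ is
non-degenerate on $U$, and \eqref{eq:compl} is again an invariant
complement. By Lemma~\ref{split}, the torsion and the curvature of every
canonical connection with natural connection $D$ split along $U\oplus U'$.
If $U\ne\bar U$, then $\bar U\subset U'$. So in all cases they split along
the real decomposition $(U+\bar U)\oplus(U'\cap\bar U')$. Hence
$M=M_1\times M'$, and all these connections are products. By
Lemma~\ref{irred}, $M_1$ is a real form of a complex quadric or of a
complex simple group if $U=\bar U$, and is such a complex space otherwise.
So $M_1$ is of group type or is a quadric with $d\ge4$.

A flat flag of $M'$ would give one of $M$, so we can continue by
induction. Each space of group type has the line of canonical connections
$D+c[\cdot,\cdot]$. The quadrics are dealt with in
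Proposition~\ref{quadrics} below, and we absorb the non-exceptional ones
into $M_0$. This proves Theorem~\ref{product}.

If $D$ is irreducible there is only one factor. On the round sphere
uniqueness fails by Theorem~\ref{param}. This proves Theorem~\ref{main}.
\end{proof}

\begin{prop}\label{quadrics}
A quadric $(M,D)$ with $d\ge4$ has a canonical connection $\nabla\ne D$
with natural connection $D$ if and only if it is exceptional.
\end{prop}

\begin{proof}
Let $Q$ be the component of $\{q=1\}$ covered by $M$. Its algebra of
affine fields is $\so(q)$. Suppose that $\nabla$ exists, and let
$\gg\subset\so(q)$ be its transvection algebra. Since $D$ is canonical,
$\tau\in P$. So $\tau$ is a non-zero $3$-form over $\bbk$, and $\gg$ is a
$\bbk$-subalgebra. As $\gg$ preserves $\tau$ and $d\ne3$, we have
$\gg\ne\so(q)$. For $x\in Q$ and $v\perp x$, the transvection in the
direction $v$ maps $x$ to $v$ and $v$ to $-q(v)x$.

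Let $Z$ be a non-zero proper $\gg$-invariant subspace of $\bbk^{d+1}$. If
$z\in Z$ and $q(z)\ne0$, choose $x\in Q\setminus Z$ such that $x$ and $z$
span a non-degenerate plane. A transvection acts on this plane as an
invertible skew map, so the plane lies in $Z$, a contradiction. Hence $Z$
is totally isotropic, and so is $Z^\perp$. Then $d$ is odd, and $a=b$ if
$\bbk=\bbr$.

Suppose that $\bbk=\bbr$ and that $\gg$ is irreducible but commutes with a
complex structure $J$. The symmetric part of $J$ defines a quadratic form
which is constant on $Q$, so it is a scalar. Since $J^2=-\Id$, the map $J$
is skew. Then $a$ and $b$ are even.

In the remaining case $\gg$ is absolutely irreducible, hence semisimple.
The corresponding complex algebra has an open orbit on the complex
quadric, in which $S^d$ is Zariski dense. So its compact form is
transitive on $S^d$. The absolutely irreducible proper subalgebras of
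$\so(d+1)$ with this property are $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$
on $\bbr^{4m}$ ($m\ge2$), $\mathfrak{spin}(7)$ on $\bbr^8$,
$\mathfrak{spin}(9)$ on $\bbr^{16}$ and $\gg_2$ on $\bbr^7$
\cite[7.13]{besse}. In the first three cases $\gg$ contains an element $J$
with $J^2=\pm\Id$. One takes it in the three-dimensional ideal, or as a
Clifford product of two orthonormal vectors. Then $d$ is odd and, if
$\bbk=\bbr$, either $a=b$ or both are even. In the last case $d=6$, and
the real forms of $\gg_2$ give $\{a,b\}=\{0,7\}$ or $\{3,4\}$.

Conversely, let the quadric be exceptional with $d$ odd. There is
$J\in\so(q)$ with $J^2=-\varepsilon\Id$, $\varepsilon=\pm1$. Write
$(y\wedge z)w=q(y,w)z-q(z,w)y$, fix $x\in Q$, and for $v\perp x$ put
$$X_v=x\wedge v+\varepsilon\bigl(Jx\wedge Jv-q(Jx,v)J\bigr).$$
(On the sphere this gives the usual Sasakian connection.) Then
$[J,X_v]=0$, $X_vx=v$ and $X_vv=-q(v)x$. So the $X_v$ form a reductive
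complement in the centralizer of $J$, and their orbits through $x$ are
$D$-geodesics. If $d=6$, a form of $G_2$ is transitive on $Q$, and its
isotropy group preserves only one quadratic form up to scale. So the
orthogonal complement for the Killing form is naturally reductive for $q$.
In both cases the canonical connection is not $D$, since its transvections
do not generate $\so(q)$.
\end{proof}

\begin{nota}
When uniqueness holds, every diffeomorphism of $M$ which maps geodesics to
geodesics, as unparametrized curves, preserves $\nabla$. In particular it
normalizes the transvection group.
\end{nota}

\begin{nota}\label{sharp}
Flat flags cannot be ignored. Let $K$ be any Lie group with Lie algebra
$\gk$. The complement $\{(x,x):x\in\gk\}$ for $(K\ltimes\gk)/K$ defines a
canonical connection on the vector space $\gk$ whose geodesics are the
straight lines and whose torsion is $-2[\cdot,\cdot]$ (compare
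\cite{kikkawa}). So already for flat $D$, listing the canonical
connections includes listing all Lie algebras. For spaces with a flat flag
we do not obtain a general criterion for uniqueness. Theorems~\ref{param}
and~\ref{riem}, however, do not exclude them.
\end{nota}

\section{Minimal perfect subspaces}\label{sec:perfect}

In this section we prove Proposition~\ref{key}. The proper invariant
subspaces of $U$ are solvable. So their sum $F$ is proper, and is the only
maximal invariant subspace of $U$. Put $E=U/F$, $m=\dim E\ge2$ and
$\gn=\gn_U$. A bar now denotes the object induced on $E$. By
Lemma~\ref{nirr}, $\bar\gn$ is irreducible, and hence so is
$[\bar\gn,\bar\gn]$.

For $u\in F$ and $y\in U$ let $\varphi_u(y)=\overline{\tau(u,y)}$. Since
$\delta(A)(u,y)\in F$, we have
\begin{equation}\label{eq:equiv}
\bar A\varphi_u(y)=\varphi_{Au}(y)+\varphi_u(Ay),\qquad A\in\gh.
\end{equation}

\begin{lema}\label{step1}
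The space $F$ is a subsystem, so that $\varphi_u\in\gl(E)$. Moreover,
\begin{equation}\label{eq:half}
2\varphi_uB-B\varphi_u\in\bar\gn\qquad\text{for all }B\in\bar\gn.
\end{equation}
\end{lema}

\begin{proof}
Let $\Theta\in P$, $u\in F$ and $y,z\in U$. Since $\Theta_uU\subset F$,
formula \eqref{eq:equiv} gives
\begin{equation}\label{eq:delta}
\overline{\delta(\Theta_u)(y,z)}
=\varphi_{\Theta_yu}(z)-\varphi_{\Theta_zu}(y)
=\bar\Theta(\bar y,\varphi_uz)+\bar\Theta(\varphi_uy,\bar z)
-2\varphi_u(\Theta_yz).
\end{equation}
If $z\in F$ the left side vanishes, and so
$\varphi_u(Az)=\frac12\bar A\varphi_u(z)$ for $A\in\gn$. For $A,A'\in\gn$,
the vector $\varphi_u([A,A']z)$ is then equal both to
$\frac12[\bar A,\bar A']\varphi_u(z)$ and to
$\frac14[\bar A,\bar A']\varphi_u(z)$. So $[\bar\gn,\bar\gn]$ annihilates
$\varphi_u(z)$, and $\varphi_u(z)=0$. Reading \eqref{eq:delta} as an
identity between operators acting on $\bar z$, we get \eqref{eq:half}.
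\end{proof}

\begin{lema}\label{step2}
If $\varphi=0$, then $F$ is an ideal of $U$.
\end{lema}

\begin{proof}
We must show that $R(u,y)$ acts trivially on $E$ for $u\in F$, $y\in U$.
By \eqref{eq:R} it acts as $R^c(u,y)$. Its trace on $E$ is zero, because
$(x,y)\mapsto\tr_ER(x,y)$ is an invariant $2$-form on $U$.

Filter $\gb=\gb_U$ by $\gb_{-1}=\gb$, $\gb_0=\{X:X(p)\in F\}$ and
$\gb_{i+1}=\{X\in\gb_i:[X,\gb]\subset\gb_i\}$ for $i\ge0$. Let
$\gs=\bigoplus_{i\ge-1}\gs_i$ be the associated graded algebra. By
\eqref{eq:bracket}, we have $\gs_{-1}=E$, $\gs_0=\bar\gh$ and
$X_u\in\gb_1$. The class $S\in\gs_1$ of $X_u$ satisfies
$[S,\bar y]=-\overline{R^c(u,y)}$. It remains to see that $S=0$, for which
we use a classical argument (see \cite{KNag}).

Suppose $\gs_1\ne0$. A non-zero graded ideal of $\gs$ meets $E$, so it
contains $E$ and $[\gs_1,E]$, and it is not abelian. Hence $\gs$ is
semisimple. Its Killing form $\kappa$ puts $\gs_i$ in duality with
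$\gs_{-i}$, and the grading is given by an element $Z\in\gs_0$. Therefore
$$\kappa(S,\bar y)=\kappa(Z,[S,\bar y])=-2\tr_E[S,\bar y]=0$$
for all $y$, and $S=0$.
\end{proof}

If $\varphi=0$ we conclude that $F=0$, which is the first alternative of
Proposition~\ref{key}. From now on we assume $\varphi\ne0$.

\begin{lema}\label{step3}
We have $\bar\gn=\gl(E)$. If $\varphi_u=\lambda(u)\Id$ for all $u\in F$,
then there is $A_0\in\gh$ with $\bar A_0=0$ and
$\lambda\circ A_0|_U\ne0$.
\end{lema}

\begin{proof}
Suppose first that $\varphi_u=\lambda(u)\Id$. By \eqref{eq:equiv},
$\lambda(\gh F)=0$. The module $U/\ker\lambda$ is an extension of $E$ by a
trivial line. It does not split, since $F$ is the only maximal invariant
subspace. So the action on it does not factor through the reductive
algebra $\bar\gh$, whose semisimple part would provide an invariant
complement. This gives $A_0$. With $\xi=\lambda\circ A_0\in E^*$, the
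product $-\delta(A_0)\in P$ induces $(y,z)\mapsto\xi(y)z-\xi(z)y$ on $E$.
By irreducibility, the products of this form are induced by $P$ for all
$\xi\in E^*$. So $\bar\gn$ contains the maps $\xi(y)\Id-y\otimes\xi$, and
these span $\gl(E)$.

Suppose now that the space $\Phi$ of trace-free parts of the $\varphi_u$
is not zero. By \eqref{eq:equiv}, the Lie algebra $\gf$ generated by
$\Phi$ is a trace-free ideal of the irreducible algebra $\bar\gh+\gf$. So
it is semisimple. Let $\tilde\gf\subset\gf\oplus\gf$ be generated by the
pairs $(2a,a)$, $a\in\Phi$. It projects onto both factors. By
\eqref{eq:half}, $aB-Bb\in\bar\gn$ for all $(a,b)\in\tilde\gf$ and
$B\in\bar\gn$. If the second projection were injective, an endomorphism of
$\gf$ would multiply each bracket of $j$ elements of $\Phi$ by $2^j$, and
$\gf$ would be nilpotent. Hence $\gf_1=\{a:(a,0)\in\tilde\gf\}$ is a
non-zero ideal of $\gf$, and so of $\bar\gh+\gf$. It satisfies
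$\gf_1\bar\gn\subset\bar\gn$.

Write $E=E_1\otimes E_2$, where $\gf_1$ acts irreducibly on $E_1$ and the
complementary ideal acts on $E_2$. By Burnside's theorem,
$(\End E_1\otimes1)\bar\gn\subset\bar\gn$. Every element of $\bar\gn$ has
the form $B_1\otimes1+1\otimes B_2$. Its product with a non-scalar
$a\otimes1$ has this form only if $B_2$ is a scalar. As $\bar\gn$ is
irreducible, $E=E_1$. So $\bar\gn$ is a left ideal of $\End E$ which
annihilates no vector, that is, $\bar\gn=\End E$.
\end{proof}

\begin{lema}\label{step4}
The leaf of $U$ carries a $\gb_U$-invariant symmetric form $\rho$ whose
kernel $N$ at $p$ has the following properties.
\begin{enumerate}
\item $N\subset F$ and $\rho(\tau(U,N),F)=0$.
\item $\dim U/N=2m+1$, and both $\gh$ and $\gn$ induce on $U/N$ the
stabilizer $\gp$ in $\so(U/N)$ of a maximal isotropic subspace.
\end{enumerate}
\end{lema}

\begin{proof}
The algebra $\gb_U$ acts on the local quotient of the leaf by the
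foliation of $F$, with linear isotropy algebra $\gl(E)$. Let
$f=(f_1,\dots,f_m)$ be the coordinates given by Theorem~\ref{lie}, pulled
back to the leaf, with $f(p)=0$. Identify $E$ with $\bbc^m$ through $df$,
and let $S=(Ddf)_p$, a symmetric map $U\times U\to E$. Since the
distribution of $F$ is $\nabla$-parallel, $S(y,u)=-\varphi_u(y)$ for
$u\in F$. A field $A\in\gh$ is affine, and its projection is the sum of a
linear field and a field $\xi(f)f$, with $\xi$ linear. Taking the Lie
derivative of $Ddf$ we obtain
\begin{equation}\label{eq:hess}
\bar AS(y,y)-2S(Ay,y)\in\bbc\bar y.
\end{equation}
For $A=\Theta_u$, $u\in F$, this and \eqref{eq:equiv} give
$\bar\Theta(\bar y,\varphi_u\bar y)\in\bbc\bar y$ for all $\Theta\in P$.
The space of induced products is $\mathrm{GL}(E)$-invariant. If $\bar y$
and $\varphi_u\bar y$ were independent for some $y$, we would get
$\bar\Theta(e,e')\in\bbc e\cap\bbc e'=0$ for all independent $e,e'\in E$,
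which is false. So $\varphi_u=\lambda(u)\Id$, with $\lambda\ne0$.

Extend $-\lambda$ to $\alpha\in U^*$. Then
$S(y,y)=2\alpha(y)\bar y+S_0(\bar y,\bar y)$ for a tensor $S_0$ on $E$.
Formula \eqref{eq:hess} with $\bar A=\Id$ gives $S_0(e,e)\in\bbc e$. So we
may change $\alpha$ to make $S_0=0$. Thus, at $p$,
\begin{equation}\label{eq:alpha}
Ddf=\alpha\otimes df+df\otimes\alpha.
\end{equation}
If $f$ is replaced with a projective transform whose denominator is the
affine function $\ell$ of $f$, then \eqref{eq:alpha} remains true with
$\alpha-d\ell/\ell$ in place of $\alpha$. By transitivity,
\eqref{eq:alpha} therefore holds near $p$ for a unique $1$-form $\alpha$.
Since $Dd\ell=\alpha\otimes d\ell+d\ell\otimes\alpha$, the replacement
changes neither
$$\rho=D\alpha-\alpha\otimes\alpha$$
nor the restriction of $\alpha$ to the distribution of $F$. So both are
$\gb_U$-invariant, and hence $\nabla$-parallel. By Lemma~\ref{ideals}(2),
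$\rho$ is symmetric. We also get
\begin{equation}\label{eq:rho}
\rho(y,u)=\alpha(\tau_yu)-\alpha(y)\alpha(u),\qquad y\in U,\ u\in F.
\end{equation}
By symmetry, $\rho|_F=-\lambda\otimes\lambda\ne0$. So $N$ and $F^\perp$
are proper invariant subspaces, and they lie in $F$. It follows that
$F^\perp=\ker\lambda$. Hence $\dim U/N=2m+1$, and $F^\perp/N$ is maximal
isotropic. For $u\in N$ we have $\lambda(u)=0$, so $\tau_yu\in F$, and
\eqref{eq:rho} gives $\tau_yu\in F^\perp$. This proves (1).

Let $\gp$ be the stabilizer of $F^\perp/N$ and $\gu$ its nilradical. Then
$\gp/\gu=\gl(E)$, and $\gu/[\gu,\gu]=\Hom(E,F/F^\perp)$ is irreducible.
The image of $\gh$ in $\gp$ maps onto $\gp/\gu$. By Lemma~\ref{step3} it
contains an element of $\gu$ outside $[\gu,\gu]$. So it is $\gp$. The
image of $\gn$ is an ideal of $\gp$ which maps onto $\gp/\gu$. An element
of it inducing $\Id$ on $E$ acts invertibly on $\gu$, so this image is
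also $\gp$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
It suffices to show that $N$ is an ideal of $U$, for then $N=0$. Consider
the invariant tensor
$$C(y;z,w)=(D_y\rho)(z,w)=\rho(\tau_yz,w)+\rho(z,\tau_yw).$$
For $u\in N$ put $\chi_u(z,w)=C(z;u,w)=\rho(\tau_zu,w)$. Then
$\chi_u(U,F)=0$ and $C(u;z,z)=-2\chi_u(z,z)$. The equation
$(\Theta_u\cdot C)(y;z,z)=0$ reads
$\chi_{\Theta_yu}(z,z)=\chi_{\Theta_zu}(y,z)$. By invariance under
$\Theta_y$ and $\Theta_z$, the left side is
$-\chi_u(\Theta_yz,z)-\chi_u(z,\Theta_yz)$ and the right side is
$\chi_u(\Theta_yz,z)$. Therefore
\begin{equation}\label{eq:chi}
2\chi_u(Az,z)+\chi_u(z,Az)=0,\qquad A\in\gn,\ z\in U.
\end{equation}
Polarization gives $\chi_u(Az,w)=-\frac12\chi_u(z,Aw)$ for $z\in F$ and
$w\in U$. As in Lemma~\ref{step1}, applying this to commutators gives
$\chi_u(F,[\gn,\gn]U)=0$. So $\chi_u$ descends to $E\times E$. Since
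$\bar\gn=\gl(E)$, equation \eqref{eq:chi} says that
$2\chi_u(e',e)+\chi_u(e,e')=0$ for all $e,e'\in E$. Hence $\chi_u=0$.

This means that $\tau(U,N)\subset N$ and that $C$ descends to $U/N$. There
it is invariant under $\gp$, and so under $\so(2m+1)$. As $2m+1\ge5$, we
get $C=0$, that is, $D\rho=0$. Consequently $\rho(R(x,y)z,w)$ has all the
symmetries of a Riemannian curvature tensor on $U$. It therefore vanishes
for $x\in N$, which means that $R(N,U)U\subset N$.
\end{proof}

\section{The parametrization of the geodesics}\label{sec:param}

The following theorem is independent of the previous two sections. For
projective transformations of symmetric spaces, see \cite{kerbrat}.

\begin{teo}\label{param}
Let $\nabla$ and $\nabla'$ be canonical connections with the same
unparametrized geodesics on a simply connected manifold $M$ of dimension
$n\ge2$. Then their natural connections $D$ and $D'$ coincide, unless
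$(M,D)$ is a cylinder (possibly a round sphere). Every cylinder is a true
exception.
\end{teo}

The use of completeness in the proof follows the method employed for
Einstein metrics in \cite{KM}. The argument for projective flatness is
modelled on the symmetry analysis of linear systems of second order, for
which see \cite{BLP}. For the projective tensors see \cite{eastwood}.

\begin{proof}
By Weyl's formula, $D'_xy=D_xy+\psi(x)y+\psi(y)x$ for a $1$-form $\psi$.
Put $\rho(v)=\Ric(v,v)/(n-1)$, and define $\rho'$ likewise. These
functions are constant along the geodesics of $D$ and $D'$, respectively,
and
$$\rho'(v)=\rho(v)-(D_v\psi)(v)+\psi(v)^2.$$
Let $\gamma(t)$ be the $D$-geodesic with initial velocity $v$. Let $s$ be
its $D'$-affine parameter, normalized so that $w=dt/ds$ has $w(0)=1$. Then
$\psi(\dot\gamma)=-\dot w/2w$. With $c=\rho(v)$ and $c'=\rho'(v)$, the
formula above and its derivative become
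\begin{equation}\label{eq:ode}
4c'=4cw^2+2w\ddot w-\dot w^2,\qquad w^{(3)}+4c\dot w=0.
\end{equation}

Assume $\psi_p\ne0$ and take $v\in V$ with $\psi(v)\ne0$. Then $w$ is
positive and not constant. By completeness, $\int dt/w$ diverges at both
ends of $\bbr$. If $c\le0$, then $w$ would grow quadratically or
exponentially at one end. So $c>0$ and $w=a+b\cos(\kappa t+t_0)$, with
$b\ne0$ and $\kappa=2\sqrt c$.

We claim that, for $\mu>0$, a finite-dimensional space $\ce$ of smooth
functions which is invariant under $d/dt$ and $L_w=w\,d/dt+\mu\dot w$ is
zero. Indeed $[d/dt,L_w]=L_{\dot w}$, so $\ce^\bbc$ is invariant under the
operators $L_{\exp(\pm i\kappa t)}$. They map $e^{i\nu t}$ to
$i(\nu\pm\mu\kappa)e^{i(\nu\pm\kappa)t}$. Among the eigenvalues $i\nu$ of
$d/dt$ on $\ce^\bbc$, one with largest $\operatorname{Re}\nu$ must have
$\nu=-\mu\kappa$, and one with smallest $\operatorname{Re}\nu$ must have
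$\nu=\mu\kappa$. This is absurd, and the claim follows.

Let $n\ge3$. The endomorphisms $W_v=R(\cdot,v)v-\rho(v)\Id$ of $V/\bbr v$
are the same for $D$ and $D'$, and they determine the projective Weyl
tensor. Let $\ce$ be spanned by the entries of $W_{\dot\gamma}$ in a
$D$-parallel frame of $TM/\bbr\dot\gamma$. Since $W$ is $\nabla$-parallel
and $\tau_{\dot\gamma}$ is $D$-parallel along $\gamma$, the space $\ce$ is
invariant under $d/dt$. Multiplying the frame by $w^{1/2}$ makes it
$D'$-parallel. The same argument for $\nabla'$ then shows that $w^2\ce$ is
invariant under $d/ds=w\,d/dt$. So the claim applies with $\mu=2$, and
$W_v=0$.

If $n=2$ we use instead the Cotton tensor $Y\in\Lambda^2V^*\otimes V^*$,
which is then projectively invariant and is the obstruction to projective
flatness. We apply the same argument to $Y(\dot\gamma,y,\dot\gamma)$, with
$y$ parallel and $\mu=5/2$. The admissible vectors $v$ are dense in $V$
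and $M$ is homogeneous. So in both cases $D$ is projectively flat.

Thus there are coordinates, on a convex domain, in which
$D_xy=\partial_xy+\alpha(x)y+\alpha(y)x$. For two points $x,y$ of the
domain put $\Psi(x,y)=\exp(-2\int_{[x,y]}\alpha)$, so that
$\Psi(x,y)\Psi(y,x)=1$. Equations \eqref{eq:ode} also hold for the pair
$(\partial,D)$, with $c=0$. They give
$$\Psi(x,y)=1-2\alpha_x(y-x)+\alpha_x(y-x)^2+\rho_x(y-x),$$
a polynomial of degree at most $2$ in $y$. By interpolation, its
coefficients are linear combinations of finitely many functions
$\Psi(x,y_j)=1/\Psi(y_j,x)$. Hence $\Psi(x,y)=\Pi(x,y)/e(x)$, for
polynomials $\Pi$ and $e$ with $\Pi(x,y)\Pi(y,x)=e(x)e(y)$. By unique
factorization, $\Psi$ is a function of $x$ times a function of $y$. Since
$\Psi(x,x)=1$, we get $\Psi(x,y)=h(y)/h(x)$ and
$\alpha=-\frac12d\log h$.

So $\alpha$ is closed, and $R$ has the form \eqref{eq:const} with the
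symmetric form $\rho$ in place of $q$. By projective flatness $D\rho$ is
totally symmetric. As $(D_v\rho)(v,v)=0$ for all $v$, it vanishes. We saw
that $\rho>0$ on a dense subset of $V$. So $(M,D)$ is the symmetric space
of the form $x_0^2+\rho$, with $\rho\ge0$ and $\rho\ne0$. This is a
cylinder.

Conversely, on a cylinder, multiplication of $x_0$ by $2$ followed by
radial projection preserves the unparametrized geodesics. It is not affine
on the circle in the $(x_0,x_1)$-plane. The pull-back of $D$ is the
required second canonical connection.
\end{proof}

\section{The case of homogeneous Riemannian spaces}\label{sec:riem}

Let $(M,g)$ be a simply connected homogeneous Riemannian space. We
consider its \emph{metric} canonical connections, that is, those coming
from transitive groups of isometries. They are also known as
Ambrose--Singer connections. Their geodesics need not be those of $g$. In
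this setting the flat fibres can be described completely.

Let $B$ be a simply connected Riemannian space, possibly a point, with a
metric canonical connection. Let $G_B$ be its transvection group and
$\gm_B$ the reductive complement. Let $f$ be a function on $B$ with
parallel differential. Then $f(ab)=f(b)+\chi(a)$ for a homomorphism
$\chi:G_B\to\bbr$. Let $G_B$ act on $\bbr^d$ by $e^\chi$. The group
$G_B\ltimes\bbr^d$ acts transitively and isometrically on
$$\bigl(B\times\bbr^d,\ g_B+e^{-2f}|dx|^2\bigr).$$
We call this space, with the canonical connection of $\gm_B\oplus\bbr^d$,
a \emph{warped extension of rank $d$}.

\begin{teo}\label{riem}
Let $\nabla$ be a metric canonical connection on a simply connected
Riemannian space $M$. There is a different metric canonical connection
with the same unparametrized geodesics if and only if one of the following
holds.
\begin{enumerate}
\item $(M,g,\nabla)$ has a direct factor whose natural connection is the
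Levi-Civita connection, and which is a round sphere $S^{2k+1}$ with
$k\ge1$, the round $S^6$, a compact simple Lie group with a bi-invariant
metric, or the dual of such a group.
\item $M$ is isometric to a warped extension of rank $d\ge3$ having the
same geodesics as $\nabla$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $\nabla'\ne\nabla$ be such a connection. The geodesics of both have
constant speed, so $D'=D$. Take $\ca=(\Iso(M)\cap\Aff(M,D))^o$, and choose
$p$ with $\Theta=(\nabla'-\nabla)_p\ne0$. Decompose $V$ into orthogonal
irreducible subspaces. Since $P(U_1,U_2)\subset U_1\cap U_2$ for invariant
subspaces, $\Theta$ is non-zero on one of them, say $U$. Then $U$ is
perfect and $\dim U\ge3$. By Theorem~\ref{stht}, $U^\bbc$ is irreducible.
So Lemmas~\ref{irred} and~\ref{split} apply, with $U'=U^\perp$.

If $U$ is not flat, then $g$, $\nabla$ and $\nabla'$ split along
$U\oplus U'$. On the first factor the maps $\tau_u$ are skew, so $D$ is
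the Levi-Civita connection. The connections $\nabla$ and $\nabla'$ differ
on this factor, so it is exceptional by Proposition~\ref{quadrics}. The
Riemannian exceptional spaces are those listed in (1).

If $U$ is flat, then $\nabla^0$ is a metric canonical connection with the
geodesics of $\nabla$. Let $B$ be the universal cover of the leaf of $U'$.
The form $\beta$ is parallel on $B$. It is closed, since it annihilates
the torsion. Choose $f$ with $df=-2\beta$. By Lemma~\ref{split}, the
metric, torsion and curvature of $\nabla^0$ at $p$ are those of the warped
extension of rank $\dim U$ defined by $f$. This gives (2).

Conversely, in case (1) we change the connection on the exceptional
factor. In case (2) we give $\bbr^d$ the Lie bracket of
$\so(3)\oplus\bbr^{d-3}$, and consider the isometry group
$(G_B\times\SO(3))\ltimes\bbr^d$ with the reductive complements
$$\gm_c=\{(Y,c\ad_x,x):Y\in\gm_B,\ x\in\bbr^d\},\qquad c\in\bbr.$$
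The $\bbr^d$-component of a geodesic through the origin solves
$\dot z=d\chi(Y)z+c[x,z]+x$ with $z(0)=0$. It stays on the line $\bbr x$,
so it does not depend on $c$. The torsion on $\bbr^d$ is
$-2c[\cdot,\cdot]$, so these connections are all different.
\end{proof}

\end{document}
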